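\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\tr}{tr}

\title{Optimality of triple arrays among all row--column designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare row--column designs without assuming that they are equireplicate or
binary. We prove that every non-trivial triple array is optimal on each of
Kiefer's criteria from D through A to E, whether the row and column effects are
fixed or random. Bagchi and Shah showed in 1989 that triple arrays are optimal
among equireplicate designs. Our result removes that restriction. It thereby
proves, for all triple arrays, the conjecture that adjusted orthogonality and
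optimal components make a design optimal. We prove the conjecture in two further
cases, and show that it is false for a Bayesian form of the A-criterion.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62K05; secondary 62K10, 05B15.

\noindent\textit{Key words and phrases.} Adjusted orthogonality, linked block
design, optimal design, row--column design, sesqui-array, triple array, unequal
replication.

\section{Introduction}\label{s:intro}

Our aim is to prove that, when a triple array exists, no other allocation of its
treatments to the same rectangle is better on any of the usual criteria. The
competitors may replicate treatments unequally and may repeat them in rows or
columns.

Throughout, there are $n=pq$ plots in $s_1=p$ rows and $s_2=q$ columns, and there
are $v$ treatments, where $r=n/v$ is an integer. The subscript $f=1$ refers to
rows and $f=2$ to columns. A \emph{design} $d$ is any allocation of one treatment
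to each plot. Let $\m X$ be its $n\times v$ design matrix, let $r_i$ be the
replication of treatment $i$, and put $\m r=(r_1,\ldots,r_v)'$ and
$\m R=\operatorname{diag}(\m r)$. The $v\times s_f$ matrix $\m N_f$ counts the
occurrences of the treatments in the rows or columns. We write $\m J$ for an
all-one matrix.

Let $\m P_0$, $\m P_1$ and $\m P_2$ be the mutually orthogonal projectors of
$\mathbb R^n$ onto the constant vectors, the row contrasts and the column
contrasts. Put $\m M_f=\m X'\m P_f\m X$. The information matrix for treatments is
\begin{equation}\label{eq:C}
\m C=\m X'(\m I-\m P_0-\theta_1\m P_1-\theta_2\m P_2)\m X
=\m R-n^{-1}\m r\m r'-\theta_1\m M_1-\theta_2\m M_2 .
\end{equation}
Fixed row and column effects correspond to $\theta_1=\theta_2=1$. For random
effects, $1-\theta_f$ is the ratio of the variance in the bottom stratum to that
in stratum $f$. Unless we say otherwise, $\theta_1$ and $\theta_2$ are any given
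numbers in $[0,1]$. Ignoring columns, or rows, leaves two block designs, called
the \emph{components} of $d$. The information matrix $\m C^{(f)}$ of component $f$
is obtained from \eqref{eq:C} by setting the other $\theta$ equal to zero.

The matrix $\m M_f$ is positive semidefinite, has rank at most $s_f-1$ and
annihilates constant vectors. Since $x^2\ge x$ for integers $x$,
\begin{equation}\label{eq:diag}
(\m M_f)_{ii}=\frac{s_f}{n}\sum_j(\m N_f)_{ij}^2-\frac{r_i^2}{n}
\ \ge\ \frac{r_i(s_f-r_i)}{n}.
\end{equation}
Equality holds for all $i$ precisely when component $f$ is \emph{binary}, which
means that all entries of $\m N_f$ are $0$ or $1$.

Let $\lambda_1,\ldots,\lambda_{v-1}$ be the eigenvalues of $\m C$ on treatment
contrasts. Put $\phi_0(x)=-\log x$, and $\phi_t(x)=x^{-t}$ for $t>0$. Up to
increasing transformations, the criteria of Kiefer \cite{Kiefer} are
\[
\Phi_t(d)=\sum_j\phi_t(\lambda_j)\quad(0\le t<\infty),\qquad
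\Phi_\infty(d)=\max_j\lambda_j^{-1}.
\]
They are to be minimized, and are infinite if some $\lambda_j$ is zero. The values
$t=0$, $1$ and $\infty$ give the D-, A- and E-criteria.

A binary equireplicate block design is \emph{linked} if any two blocks share the
same number of treatments. An equireplicate row--column design has \emph{adjusted
orthogonality} \cite{EccRuss} if all entries of $\m N_1'\m N_2$ are equal. A
binary design with adjusted orthogonality is a \emph{sesqui-array} \cite{BCN} if
one component is linked, and a \emph{triple array} if both are. A triple array is
\emph{non-trivial} if $1<r<\min(p,q)$. The others are unreplicated designs, Latin
squares and Youden squares, and the optimality of the last two types is classical
\cite{Kiefer}. Constructions of triple arrays go back to Agrawal \cite{Agrawal};
see \cite{McS,Paley} and, for recent work, \cite{Ovals,GO}.

For equireplicate designs, the work of Eccleston and McGilchrist \cite{EccMcG} and
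Shah and Eccleston \cite{ShahEcc} shows the merit of adjusted orthogonality; see
also \cite{ShahSinha}. Bagchi and Shah \cite{BagShah} proved that triple arrays
are optimal on all the standard criteria \emph{among equireplicate designs}.
Bailey, Cameron and Nilson \cite{BCN} survey these results. They record the
conjecture, made by several authors, that an array with adjusted orthogonality and
A-optimal components is A-optimal overall, or nearly so. Outside the
equireplicate class, we know only of results for the E-criterion
\cite{BagBerk,BCN}. For a single system of blocks, Bagchi and Bagchi
\cite{BagBag} proved unrestricted optimality on all convex decreasing criteria for
one family of linked block designs, and A-optimality for a larger class.

Unequal replication is a real obstacle when there are two systems of blocks. With
fixed effects, \eqref{eq:C} and \eqref{eq:diag} show that every binary design has
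\begin{equation}\label{eq:trace}
\tr\m C=n-p-q+n^{-1}\sum_i r_i^2 .
\end{equation}
Thus equal replication makes the trace as \emph{small} as possible among binary
designs, and the usual arguments, which begin by maximizing it, do not apply.

We therefore split each criterion into a multiple of $-\log x$ and a mixture of
the functions $(\mu-x)_+^2$, where $x_+=\max(x,0)$. Section~\ref{s:det} deals with
the first part. Section~\ref{s:small} deals with the second, and contains the main
new inequality. They are combined in Section~\ref{s:triple} to prove that triple
arrays are optimal. Other designs with adjusted orthogonality, and a criterion for
which the conjecture fails, are treated in Section~\ref{s:other}.
Section~\ref{s:summary} summarizes the results, and Section~\ref{s:discuss}
discusses the method and what remains open.

\section{The product of the eigenvalues}\label{s:det}

From now on we assume that $r<\min(p,q)$, and put
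\[
\gamma_f=\theta_f\,\frac{s_f-r}{s_f-1}\qquad(f=1,2).
\]

\begin{lemma}\label{l:spec}
Let $d$ be equireplicate.
\begin{enumerate}
\item[(a)] If component $f$ is binary, then it is linked if and only if $\m M_f$
has $s_f-1$ equal nonzero eigenvalues. Their value is then $(s_f-r)/(s_f-1)$.
\item[(b)] The design has adjusted orthogonality if and only if
$\m M_1\m M_2=\m 0$.
\end{enumerate}
In particular, a non-trivial triple array has $v\ge p+q-1$. Its eigenvalues
$\lambda_j$ are $r-\gamma_1$ taken $p-1$ times, $r-\gamma_2$ taken $q-1$ times,
and $r$ taken $v-p-q+1$ times.
\end{lemma}

\begin{proof}
(a) Put $k=n/s_f$. Then $\m M_f=k^{-1}\m N_f(\m I-\m J/s_f)\m N_f'$, so its
nonzero eigenvalues are those of $k^{-1}\m N_f'\m N_f$ on block contrasts. The
matrix $\m N_f'\m N_f$ has diagonal entries $k$ and row sums $kr$. It is scalar on
contrasts if and only if all its other entries are equal, and they are then
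$k(r-1)/(s_f-1)$.

(b) The matrices are positive semidefinite, so their product is zero if and only
if its trace is zero. This trace is the sum of the squares of the entries of
$\m P_1\m X\m X'\m P_2$. Because $\m N_1'\m N_2$ has constant row sums and
constant column sums, the trace vanishes precisely when $\m N_1'\m N_2$ is a
multiple of $\m J$.

The last statement follows, since $\m C=r\m I-\theta_1\m M_1-\theta_2\m M_2$ on
contrasts.
\end{proof}

Write $\det_0$ for the determinant on treatment contrasts.

\begin{theorem}\label{t:det}
Every design satisfies
\begin{equation}\label{eq:det1}
\det\nolimits_0\m C\le(1-\gamma_1/r)^{p-1}\det\nolimits_0\m C^{(2)}
\end{equation}
and
\begin{equation}\label{eq:det2}
\det\nolimits_0\m C\le r^{-1}\prod_i r_i\ \prod_f(1-\gamma_f/r)^{s_f-1}.
\end{equation}
If $\theta_1\theta_2>0$, then an equireplicate design gives equality in
\eqref{eq:det2} if and only if it is a triple array.
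\end{theorem}

\begin{proof}
We may assume that every $r_i$ is positive, since otherwise $\det_0\m C=0$. Let
$\boldsymbol\Pi$ be the projector onto the column space of $(\m I-\m P_0)\m X$,
and put $\m E_f=\theta_f\boldsymbol\Pi\m P_f\boldsymbol\Pi$. The matrix
$(\m I-\m P_0)\m X$ maps treatment contrasts bijectively onto this space, so
\[
\det\nolimits_0\m C=\det\nolimits_0(\m R-n^{-1}\m r\m r')\,
\det(\m I-\m E_1-\m E_2).
\]
Each of the $v$ principal minors of order $v-1$ of $\m R-n^{-1}\m r\m r'$ is equal
to $n^{-1}\prod r_i$. Hence the first factor is $r^{-1}\prod r_i$.

Write $\m E_f=\m U_f\m U_f'$ and $\m U=[\m U_1\ \m U_2]$. Then
$\det(\m I-\m E_1-\m E_2)=\det(\m I-\m U'\m U)$, and $\m I-\m U'\m U$ is positive
semidefinite. Fischer's inequality says that the determinant of such a partitioned
matrix is at most the product of the determinants of its two diagonal blocks.
Therefore
\[
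\det(\m I-\m E_1-\m E_2)\le\det(\m I-\m E_1)\det(\m I-\m E_2).
\]
When the left side is positive, equality holds only if $\m U_1'\m U_2=\m 0$.

By \eqref{eq:diag},
\[
\tr\m E_f=\theta_f\sum_i\frac{(\m M_f)_{ii}}{r_i}
\ge\theta_f\,\frac{vs_f-n}{n}=\frac{(s_f-1)\gamma_f}{r}.
\]
At most $s_f-1$ eigenvalues of $\m E_f$ are nonzero, and all lie in $[0,1]$. The
inequality of the arithmetic and geometric means now gives
$\det(\m I-\m E_f)\le(1-\gamma_f/r)^{s_f-1}$. This proves \eqref{eq:det1} and
\eqref{eq:det2}.

Suppose that $d$ is equireplicate and $\theta_1\theta_2>0$. Equality throughout
means that both components are binary, that each $\m M_f$ has $s_f-1$ equal
nonzero eigenvalues, and that $\m M_1\m M_2=\m 0$. Now apply Lemma~\ref{l:spec}.
\end{proof}

\section{The small eigenvalues}\label{s:small}

In this section we assume that
\begin{equation}\label{eq:range}
3\le r<p\le q .
\end{equation}
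Put $\gamma=\max(\gamma_1,\gamma_2)$, $\eta=1-\gamma$ and $\kappa=1-1/v$. Then
\begin{equation}\label{eq:eta}
\eta\ge\frac{r-1}{q-1}.
\end{equation}
Also put $a_f(x)=\theta_fx(s_f-x)/n$, and
\[
B=\sum_fa_f(r-1)-\frac{r-1}{n},\qquad
L=\sum_f\{2a_f(r)-a_f(r-1)\}+\frac{r(r+1)}{n}.
\]
We first dispose of a numerical inequality. In the proof of
Theorem~\ref{t:small}, its left side measures what is gained from one missing
replicate of a treatment, and its right side what may be lost.

\begin{lemma}\label{l:num}
If $0<u\le\gamma$ and $y=\min(2u,1)$, then
\begin{equation}\label{eq:num}
2y\{\kappa(\eta+u)+B\}-\kappa y^2\ge2uL .
\end{equation}
\end{lemma}

\begin{proof}
If $u\le1/2$, then \eqref{eq:num} reduces to $2(\kappa\eta+B)\ge L$, that is, to
\[
2n\kappa\eta+n\sum_f\{3a_f(r-1)-2a_f(r)\}\ge r^2+3r-2 .
\]
The sum is non-negative, because $3(r-1)\ge2r$. Also $n\kappa=pq-r\ge p(q-1)$. So
\eqref{eq:eta} gives $2n\kappa\eta\ge2p(r-1)\ge2(r^2-1)\ge r^2+3r-2$, as required.

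For $1/2\le u\le\gamma$ we have $y=1$, and both sides of \eqref{eq:num} are affine
in $u$. It therefore remains to treat $u=\gamma>1/2$, when \eqref{eq:num} says
that $\kappa+2B\ge2\gamma L$. After multiplication by $n$, this becomes
\begin{equation}\label{eq:num2}
\theta_1b(p-r)+\theta_2b(q-r)+2\gamma r(r+1)+3r-2\le pq,
\end{equation}
where
\[
b(z)=2z\{2-\eta(r+1)\}-2(r-1)(1+\gamma).
\]
Since $b(z)\le4(z-1)$ and $q\ge4$, we have $\theta_1b(p-r)\le q(p-r-1)$. Put
$z=q-r$. Then \eqref{eq:num2} follows if we show that
\begin{equation}\label{eq:num3}
b(z)_++2\gamma r(r+1)+3r-2\le(r+1)(z+r).
\end{equation}
Inequality \eqref{eq:eta} can be written as $\gamma(r-1)\le z\eta$. If $b(z)\le0$,
we use this and $\eta<1/2$ to obtain
\[
2\gamma r\le2(\gamma+z\eta)=2+2(z-1)\eta\le z+1 .
\]
Then \eqref{eq:num3} holds because $3r-2\le r^2-1$. If $b(z)>0$, the left side of
\eqref{eq:num3} is at most
\[
4z-2\gamma(r^2-1)-2(r-1)(1+\gamma)+2\gamma r(r+1)+3r-2=4z+4\gamma+r,
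\]
which is at most $(r+1)z+r(r+1)$.
\end{proof}

\begin{theorem}\label{t:small}
Under \eqref{eq:range}, every design satisfies
\begin{equation}\label{eq:small}
\sum_j(\mu-\lambda_j)_+^2\ \ge\ \sum_f(s_f-1)(\mu-r+\gamma_f)_+^2
\qquad\text{for all }\mu\le r .
\end{equation}
\end{theorem}

\begin{proof}
Put $\tau=r-\mu$, $u_f=(\gamma_f-\tau)_+$ and $u=\max(u_1,u_2)$. There is nothing
to prove if $u=0$, so assume that $u=\gamma-\tau>0$. Let $\m G=\m I-\m J/v$ and
$\m H=\mu\m G-\m C$, and let $\m H_+$ be the positive part of $\m H$. The left
side of \eqref{eq:small} is $\tr\m H_+^2$. If $\m Y$ is positive semidefinite,
then $\tr(\m Y\m H)\le\tr(\m Y\m H_+)$. Since $\tr(\m H_+-\m Y)^2\ge0$, it follows
that
\begin{equation}\label{eq:dual}
\tr\m H_+^2\ge2\tr(\m Y\m H)-\tr\m Y^2 .
\end{equation}

\emph{Choice of $\m Y$.} Let $K$ be the set of treatments with $r_i\le r$. Put
$\delta_i=(r-r_i)_+$, $\m D=\operatorname{diag}(\delta_i)$ and
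$\Delta=\sum\delta_i$. The total excess replication outside $K$ is also $\Delta$,
so
\begin{equation}\label{eq:excess}
v-|K|\le\Delta .
\end{equation}
Let $\m Q$ be the projector onto the treatment contrasts supported on $K$, and put
$\m W_f=\theta_f\m Q\m M_f\m Q$. Put $\alpha_f=u_f/\gamma_f$ if $u_f>0$, and
$\alpha_f=0$ otherwise. With $y=\min(2u,1)$, we take
\[
\m Y=\alpha_1\m W_1+\alpha_2\m W_2+y\,\m G\m D\m G .
\]

By \eqref{eq:C}, the matrix $\m Q\m H\m Q$ exceeds
$\m Q\m D\m Q-\tau\m Q+\m W_1+\m W_2$ by the positive semidefinite matrix
$n^{-1}\m Q\m r\m r'\m Q$. Hence
\[
\tr(\m W_f\m H)\ge\tr(\m W_f\m D)-\tau\tr\m W_f+\tr\m W_f^2+\tr(\m W_1\m W_2).
\]
Substitute this in \eqref{eq:dual}, and use $\m G\m W_f\m G=\m W_f$ and
$\m G\m H\m G=\m H$. The coefficient of $\tr(\m W_1\m W_2)$ is
$2(\alpha_1+\alpha_2-\alpha_1\alpha_2)$, and that of $\tr(\m W_f\m D)$ is
$2\alpha_f(1-y)$. These coefficients and these traces are all non-negative. We
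discard them, and obtain
\begin{equation}\label{eq:split}
\tr\m H_+^2\ge\sum_fT_f+T_0,
\end{equation}
where
\[
T_f=(2\alpha_f-\alpha_f^2)\tr\m W_f^2-2\alpha_f\tau\tr\m W_f,\qquad
T_0=2y\tr(\m D\m H)-y^2\tr(\m G\m D\m G)^2 .
\]

\emph{The terms $T_1$ and $T_2$.} As $\m W_f$ has rank at most $s_f-1$, we have
$\tr\m W_f^2\ge2\gamma_f\tr\m W_f-(s_f-1)\gamma_f^2$. If $u_f>0$, then
$2\alpha_f-\alpha_f^2=1-\tau^2/\gamma_f^2$, and simplification gives
\begin{equation}\label{eq:Tf}
T_f\ge(s_f-1)u_f^2-2u_f\ell_f,\qquad\text{where }
\ell_f=(s_f-1)\gamma_f-\tr\m W_f .
\end{equation}
This also holds if $u_f=0$, when both sides vanish.

Let $\m 1_K$ be the indicator vector of $K$, and put
$w_f=\m 1_K'\m M_f\m 1_K/|K|$. By \eqref{eq:diag},
$\tr\m W_f\ge\sum_{i\in K}a_f(r_i)-w_f$. Since $(s_f-1)\gamma_f=va_f(r)$,
inequality \eqref{eq:excess} gives
\begin{align}
\ell_f&\le\Delta a_f(r)+\sum_{i\in K}\{a_f(r)-a_f(r-\delta_i)\}+w_f\notag\\
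&=\sum_i\delta_i\Bigl\{2a_f(r)-a_f(r-1)+\frac{\theta_f(\delta_i-1)}{n}\Bigr\}+w_f .
\label{eq:ell}
\end{align}
The right side is non-negative, because
$n\{2a_f(r)-a_f(r-1)\}=\theta_f\{(r+1)(s_f-r)-(r-1)\}\ge0$.

Suppose that $m$ plots receive treatments outside $K$. Then
$m=r(v-|K|)+\Delta\le(r+1)\Delta$, and $n-m\le r|K|$. The vector $\m X\m 1_K$ is
the indicator of $n-m$ plots, and $\m P_1+\m P_2\le\m I-\m P_0$. Therefore
\[
w_1+w_2\le\frac{m(n-m)}{n|K|}\le\frac{r(r+1)\Delta}{n}.
\]
Combining this with \eqref{eq:Tf}, \eqref{eq:ell} and $u_f\le u$, we find that
\begin{equation}\label{eq:loss}
T_1+T_2\ge\sum_f(s_f-1)u_f^2
-\sum_i\delta_i\Bigl\{2uL+\frac{4u(\delta_i-1)}{n}\Bigr\}.
\end{equation}

\emph{The term $T_0$.} By \eqref{eq:C} and \eqref{eq:diag}, we have
$\m H_{ii}\ge h(r_i)$, where
\[
h(x)=\mu\kappa-x+x^2/n+a_1(x)+a_2(x).
\]
Since $1-\tau=\eta+u$, we have $h(r-1)=\kappa(\eta+u)+B$. For $1\le\delta\le r$,
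put $w=2r-\delta-1$. Then
\[
h(r-\delta)-h(r-1)=(\delta-1)
\Bigl[1-\frac1n\Bigl\{w+\sum_f\theta_f(s_f-w)\Bigr\}\Bigr].
\]
The expression in braces is affine in $(\theta_1,\theta_2)$, so it is at most the
largest of $w$, $p$, $q$ and $p+q-w$. As $2\le w\le2r-2$, this is at most $p+q-2$.
Moreover, $p+q\le n/2$, because $p,q\ge4$. Hence
\[
h(r-\delta)\ge h(r-1)+(\delta-1)(1/2+2/n).
\]
Also,
\[
\tr(\m G\m D\m G)^2=(1-2/v)\sum_i\delta_i^2+\Delta^2/v^2\le\kappa\sum_i\delta_i^2 .
\]
Using $u\le y\le1$ in the second step, we obtain
\begin{align*}
T_0&\ge\sum_i\delta_i\bigl\{2yh(r-1)-\kappa y^2
+(\delta_i-1)(y+4y/n-\kappa y^2)\bigr\}\\
&\ge\sum_i\delta_i\Bigl\{2yh(r-1)-\kappa y^2+\frac{4u(\delta_i-1)}{n}\Bigr\}.
\end{align*}
By Lemma~\ref{l:num}, this is at least the amount subtracted in \eqref{eq:loss}.
Thus \eqref{eq:split} gives \eqref{eq:small}.
\end{proof}

\begin{corollary}\label{c:chi}
Let $\chi$ be a non-negative $C^3$ function on $(0,\infty)$ such that $\chi(r)=0$
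and $\chi'''\le0$ on $(0,r]$. Define $\chi(0)$ as a limit, possibly infinite. Under
\eqref{eq:range}, every design satisfies
\[
\sum_j\chi(\lambda_j)\ge\sum_f(s_f-1)\chi(r-\gamma_f).
\]
\end{corollary}

\begin{proof}
As $\chi$ has a minimum at $r$, we have $\chi'(r)=0$ and $\chi''(r)\ge0$. By
Taylor's theorem,
\[
\chi(x)\ge\tfrac12\chi''(r)(r-x)_+^2
+\tfrac12\int_0^r\{-\chi'''(\mu)\}(\mu-x)_+^2\,d\mu ,
\]
with equality for $0\le x\le r$. Apply Theorem~\ref{t:small} for each $\mu$.
\end{proof}

\section{Triple arrays}\label{s:triple}

For $0\le t<\infty$, put $c_t=-r\phi_t'(r)$, which is positive, and
\[
\Lambda_t=(v-1)\phi_t(r)+\sum_f(s_f-1)\{\phi_t(r-\gamma_f)-\phi_t(r)\}.
\]
The following bound does not assume that a triple array exists.

\begin{theorem}\label{t:bound}
Suppose that $3\le r<\min(p,q)$ and $0\le t<\infty$. Then every design $d$
satisfies $\Phi_t(d)\ge\Lambda_t$ and $\Phi_\infty(d)\ge1/(r-\gamma)$. If $d$ is
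not equireplicate, then
\begin{equation}\label{eq:gap}
\Phi_t(d)\ge\Lambda_t+c_t\log\frac{r^2}{r^2-1}.
\end{equation}
If $\theta_1\theta_2>0$, then $\Phi_t(d)=\Lambda_t$ if and only if $d$ is a triple
array.
\end{theorem}

\begin{proof}
By transposing, we may assume \eqref{eq:range}. We may also assume that all
$\lambda_j$ are positive. Write
\[
\phi_t(x)=\phi_t(r)-c_t\log(x/r)+\chi(x).
\]
If $t=0$, then $\chi=0$. If $t>0$, then
$\chi(x)=r^{-t}\{(x/r)^{-t}-1+t\log(x/r)\}$. This is non-negative because
$e^z\ge1+z$, and
\[
\chi'''(x)=-tx^{-3}\{(t+1)(t+2)x^{-t}-2r^{-t}\}\le0\qquad\text{for }0<x\le r .
\]
Apply \eqref{eq:det2} to the logarithmic term and Corollary~\ref{c:chi} to $\chi$.
This gives
\[
\Phi_t(d)\ge\Lambda_t+c_t\log\Bigl(r^v\Big/\prod_ir_i\Bigr).
\]
The $r_i$ are integers with mean $r$. Unless all are equal, their product is at
most $r^{v-2}(r^2-1)$. This proves both bounds on $\Phi_t$.

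If $\Phi_t(d)=\Lambda_t$, then $d$ is equireplicate and gives equality in
\eqref{eq:det2}. When $\theta_1\theta_2>0$, Theorem~\ref{t:det} shows that $d$ is
a triple array. The converse follows from Lemma~\ref{l:spec}. Finally, letting
$t\to\infty$ in $\Phi_t(d)^{1/t}\ge\Lambda_t^{1/t}$ gives the bound on
$\Phi_\infty$.
\end{proof}

The next fact is known \cite{McS}. We include a proof because it shows that the
condition $r\ge3$ excludes nothing.

\begin{lemma}\label{l:two}
No non-trivial triple array has $r=2$.
\end{lemma}

\begin{proof}
Suppose that $2=r<p\le q$. Two columns share $p/(q-1)$ treatments and two rows
share $q/(p-1)$. These are both integers only when $p=3$ and $q=4$. The six
treatments are then the edges of the complete graph on the four columns. Each row
shares two treatments with each column, so its treatments form a $4$-cycle.
Directing each edge towards the column that it occupies in that row orients the
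cycle cyclically. Two rows give distinct cycles, and must direct both of their
common edges oppositely. However, two distinct directed $4$-cycles on four
vertices, with different edge sets, agree on exactly one of their two common
edges.
\end{proof}

\begin{theorem}\label{t:main}
For all $t$ in $[0,\infty]$ and all $\theta_1,\theta_2$ in $[0,1]$, every
non-trivial triple array is $\Phi_t$-optimal among all designs for $v$ treatments
in $p$ rows and $q$ columns. If $t<\infty$ and $\theta_1\theta_2>0$, then the
triple arrays of this size are the only $\Phi_t$-optimal designs.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:two}, we have $r\ge3$. By Lemma~\ref{l:spec}, the array attains
the bounds in Theorem~\ref{t:bound}.
\end{proof}

\begin{corollary}\label{c:linked}
A linked block design with $b$ blocks of size $k$ and replication $r$, where
$3\le r<\min(b,k)$, is $\Phi_t$-optimal among all block designs of its size, for
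every $t$ in $[0,\infty]$, with fixed or random block effects.
\end{corollary}

\begin{proof}
Write the blocks of any competitor as the columns of an array, and use
Theorem~\ref{t:bound} with $\theta_1=0$. By Lemma~\ref{l:spec}(a), the linked
design attains the bounds.
\end{proof}

\begin{example}[Ten treatments in a $5\times6$ rectangle]\label{eg:ten}
Table~\ref{tab:array} shows a well-known triple array with $r=3$. Two rows share
three treatments, two columns share two, and a row and a column share three.
Table~\ref{tab:anova} shows how the information is divided between the strata.
With fixed effects, the $\lambda_j$ are $5/2$, four times, and $12/5$, five times.
Hence $\Lambda_1=221/60$. If the error variance is $\sigma^2$, then the average
variance of the estimated difference between two treatments is
$2\Lambda_1\sigma^2/9=221\sigma^2/270$. Theorem~\ref{t:main} shows that none of
the $10^{30}$ possible allocations does better, and that only triple arrays do as
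well.
\end{example}

\begin{table}[ht]
\centering
\caption{Triple array for Example~\ref{eg:ten}}\label{tab:array}
\smallskip
\begin{tabular}{cccccc}
\hline
A&F&C&D&H&J\\
B&A&I&J&E&H\\
C&H&G&B&I&D\\
D&G&A&I&F&E\\
E&B&J&F&C&G\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Strata and efficiency factors for Example~\ref{eg:ten}; Treatments$_f$
is the column space of $\m M_f$}\label{tab:anova}
\smallskip
\begin{tabular}{lrclr}
\hline
\multicolumn{2}{c}{plots}&\multicolumn{3}{c}{treatments}\\
source&d.f.&eff.&source&d.f.\\
\hline
Mean&1&&Mean&1\\
\hline
Rows&4&$1/6$&Treatments$_1$&4\\
\hline
Columns&5&$1/5$&Treatments$_2$&5\\
\hline
Rows $\times$ Columns&20&$5/6$&Treatments$_1$&4\\
&&$4/5$&Treatments$_2$&5\\
&&&Residual&11\\
\hline
\end{tabular}
\end{table}

\section{Other designs with adjusted orthogonality}\label{s:other}

In this section, a component is called optimal if it is optimal among all block
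designs with the same numbers of treatments and blocks and the same block size.

\subsection{Sesqui-arrays}

\begin{theorem}\label{t:sesqui}
Let $d^*$ be a sesqui-array whose row component is linked and whose column
component is D-optimal. Then $d^*$ is D-optimal among all designs of its size.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:spec}, $d^*$ gives equality in \eqref{eq:det1}. By hypothesis, it
maximizes the right side of that inequality.
\end{proof}

\subsection{Nearly linked components}

Call a binary equireplicate block design \emph{nearly linked} if the sizes of the
intersections of its blocks differ by at most one.

\begin{theorem}\label{t:near}
Suppose that effects are fixed, that \eqref{eq:range} holds, and that $\rho=q/p$
satisfies
\begin{equation}\label{eq:rho}
(\rho^2+\rho^{-2})\,r^3\le4(r-1)^2(r-1-\rho/2).
\end{equation}
Suppose also that there are nearly linked designs for $v$ treatments in $p$ blocks
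of size $q$ and in $q$ blocks of size $p$. Then every equireplicate $p\times q$
design $d^*$ with adjusted orthogonality and A-optimal components is A-optimal
among all designs of its size.
\end{theorem}

Condition \eqref{eq:rho} holds if $p=q$ and $r\ge6$, and if $q\le3p/2$ and
$r\ge11$.

\begin{proof}
Let $A_f(d)$ be the value of $\Phi_1$ for component $f$ of $d$. We first recall
why every equireplicate design satisfies
\begin{equation}\label{eq:add}
\Phi_1(d)\ge A_1(d)+A_2(d)-(v-1)/r,
\end{equation}
with equality under adjusted orthogonality \cite{EccMcG}. We may assume that
$\Phi_1(d)$ is finite. Write $\m M_f=\m U_f\m U_f'$ and $\m U=[\m U_1\ \m U_2]$,
and put $g(x)=1/(r-x)-1/r$. Then $\Phi_1(d)-(v-1)/r=\tr g(\m U'\m U)$. Deleting
the off-diagonal blocks of $\m U'\m U$ cannot increase the trace of the convex
function $g$, and these blocks are zero if $\m M_1\m M_2=\m 0$. This proves
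\eqref{eq:add}. Hence $d^*$ is A-optimal among equireplicate designs.

Now take a nearly linked design with $s$ blocks of size $k$ and incidence matrix
$\m N$, where $\{s,k\}=\{p,q\}$. Write the eigenvalues of $k^{-1}\m N'\m N$ on
block contrasts as $(s-r)/(s-1)+x_j$, for $1\le j\le s-1$. The off-diagonal
entries of $\m N'\m N$ have variance at most $1/4$. Therefore $\sum x_j=0$ and
$\sum x_j^2\le s^2/(4k^2)$, so that $|x_j|\le\rho/2$. Put
$\beta=r-(s-r)/(s-1)$, which exceeds $r-1$. Since $s<v$, the information matrix
has eigenvalues $\beta-x_j$, together with $r$ taken $v-s$ times. Moreover,
\[
\sum_j\Bigl(\frac1{\beta-x_j}-\frac1\beta\Bigr)
=\sum_j\frac{x_j^2}{\beta^2(\beta-x_j)}
\le\frac{s^2/k^2}{4(r-1)^2(r-1-\rho/2)}.
\]
The components of $d^*$ are at least as good as the two nearly linked designs. By
\eqref{eq:rho} and the equality in \eqref{eq:add}, we have
$\Phi_1(d^*)\le\Lambda_1+r^{-3}$. On the other hand, $c_1=1/r$, so \eqref{eq:gap}
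shows that every unequally replicated design has $\Phi_1>\Lambda_1+r^{-3}$.
\end{proof}

\subsection{A criterion for which the conjecture fails}

For $s>0$, put $\Psi_s(d)=\sum_j(\lambda_j+s)^{-1}$. This is the Bayesian
A-criterion when the treatment effects have independent normal priors whose
precision is $s$ times that of an observation.

\begin{theorem}\label{t:fail}
Suppose that effects are fixed, and let $d^*$ be a non-trivial triple array. Both
components of $d^*$ are $\Psi_s$-optimal for every $s>0$. However, $d^*$ is not
$\Psi_s$-optimal when $s$ is sufficiently large.
\end{theorem}

\begin{proof}
Put $\psi(x)=(x+s)^{-1}$ and $\chi(x)=\psi(x)-\psi(r)-\psi'(r)(x-r)$. By
Corollary~\ref{c:chi}, with one $\theta$ equal to zero, component $f$ of $d^*$
minimizes the sum of $\chi$ over the eigenvalues. By \eqref{eq:diag}, every
competitor has $\tr\m C^{(f)}\le n-s_f$, with equality for binary designs. Since
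$\psi'(r)<0$, this proves the first statement.

A row and a column of $d^*$ share $r$ treatments, so together they contain
$p+q-r$ treatments. This is less than $v$, by Lemma~\ref{l:spec}. Replace the
treatment in their common plot by one which occurs in neither. The new design is
binary, so \eqref{eq:trace} shows that $\tr\m C$ has increased by $2/n$. The
second statement follows because
$\Psi_s=(v-1)s^{-1}-s^{-2}\tr\m C+O(s^{-3})$ as $s\to\infty$.
\end{proof}

\section{Summary}\label{s:summary}

In each case below, the competitors may have any replications and need not be
binary.

\paragraph{Triple arrays.} A non-trivial triple array is $\Phi_t$-optimal for all
$t\ge0$, whatever the ratios of the stratum variances in $[0,1]$. It is not
optimal on every convex decreasing criterion.

\paragraph{Sesqui-arrays.} If the component which is not assumed to be linked is
D-optimal, then so is the array.

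\paragraph{Nearly square arrays.} With fixed effects, adjusted orthogonality and
A-optimal components imply A-optimality whenever \eqref{eq:rho} holds and nearly
linked designs of the two sizes exist.

\section{Discussion}\label{s:discuss}

\subsection{Relation to earlier methods}

Bounding a criterion through the traces of the information matrix and its square
is due to Cheng \cite{Cheng}. Cheng and Bailey \cite{ChengBailey} combined this
with the non-negativity of the concurrence matrix, for binary equireplicate
designs. Bagchi and Bagchi \cite{BagBag} compared unequally replicated block
designs with equireplicate ones by majorization. Theorem~\ref{t:fail} shows that
no such comparison by majorization is possible for triple arrays.
Theorem~\ref{t:small} is a weaker comparison which does hold. Its proof discards
the over-replicated treatments, and recovers the loss from the under-replicated
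ones through the term $y\,\m G\m D\m G$.

\subsection{Further work}

We have not proved the conjecture for arbitrary A-optimal components. If
$3\le r<\min(p,q)$, then \eqref{eq:gap} and \eqref{eq:add} show that an
equireplicate counterexample $d^*$ must have
$\Phi_1(d^*)>\Lambda_1+r^{-3}$. The remaining cases therefore include those in
which the best available components are far from linked. It would also be useful
to extend Theorem~\ref{t:sesqui} to the A-criterion, and Theorem~\ref{t:small} to
three or more systems of blocks.

\end{document}
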